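\documentclass[letterpaper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\xor}{\oplus}
\newcommand{\Xor}{\bigoplus}

\title{Boolean combinations of equivalence graphs\\ and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adenwalla, Braunfeld, Sylvester, and Zamaraev proved that the smallest
$\chi$-binding function for XORs of $k$ equivalence graphs is
$\Omega_k(x^{\lfloor k/2\rfloor})$ for $k\geq 4$ and $\Omega(x^2)$ for $k=3$.
We give a short proof that uses only the pigeonhole principle and yields the
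stronger bound $x^{\lceil k/2\rceil}$ for all $k$ and $x$. We also show that this
exponent is optimal, and give a short proof of their theorem that Boolean
combinations of two equivalence graphs are perfect.
\end{abstract}

\section{Introduction}

When a graph is assembled from a few simple graphs, one would like to know how
much of their simplicity it inherits. For the relation between the chromatic
number and the clique number, this question goes back to the work of
Gy\'arf\'as~\cite{Gya87} on unions and intersections of graphs. Adenwalla,
Braunfeld, Sylvester, and Zamaraev~\cite{ABSZ} studied it for \emph{Boolean
combinations}, where the adjacency of two vertices is an arbitrary function of
their adjacencies in the given graphs.

The question is already interesting when the given graphs are \emph{equivalence
graphs}, i.e., disjoint unions of complete graphs. Let $h_k(x)$ be the largest
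chromatic number of an XOR of $k$ equivalence graphs that has clique number $x$.
It is shown in~\cite{ABSZ} that $h_k$ is bounded by a polynomial, but that the
degree must grow with $k$. Precisely, \cite[Theorem~5.19]{ABSZ} states that
\begin{equation}\label{eq:old}
    h_3(x)=\Omega(x^2)
    \qquad\text{and}\qquad
    h_k(x)=\Omega_k\bigl(x^{\lfloor k/2\rfloor}\bigr)\quad\text{for } k\geq 4.
\end{equation}
That paper contains many theorems. We take~\eqref{eq:old} as its main theorem,
since it is the one that the authors introduce as a main result. Our goal is to
give it a simpler proof.

\paragraph{The lower bound.}
The proof in~\cite{ABSZ} considers the graph on $[n]^k$ in which two vectors are
adjacent when they agree in an odd number of coordinates. Up to complementation,
this is an XOR power of $K_n$, as studied by Alon and Lubetzky~\cite{AL07}. Its
cliques and independent sets are bounded using the Oddtown, Reverse Oddtown, and
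Ray-Chaudhuri--Wilson theorems. Even $k$, odd $k\geq5$, and $k=3$ are handled
separately, and a padding argument supplies the missing clique numbers.

In Section~\ref{sec:lower}, we use a different graph, whose clique number and
chromatic number can be found exactly in a few lines each. The proof needs no
outside results, no bound on independent sets, and no case distinction on $k$.
It gives $h_k(x)\geq x^{\lceil k/2\rceil}$ for all $k$ and $x$. This
implies~\eqref{eq:old}, and improves the exponent for odd $k\geq 5$.

The closest earlier construction that we know of is due to Cames van Batenburg,
Chudnovsky, Cook, Davies, Kim, and Oum~\cite{CCCDKO}. Building on work of Pach and
Tomon~\cite{PT20}, they obtain a union of $d$ comparability graphs with clique
number $n$ and chromatic number $n^d$. As in~\cite{CCCDKO}, we label vertices by
words, classify edges by the first position at which the labels differ, and ensure
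that no clique mixes edges of different types. They start from a graph of large
girth and large chromatic number. We use a grid instead, whose lines provide the
equivalence graphs. Looking for identically colored copies of a set is a standard
device of Ramsey theory (see e.g.~\cite{GRS90}).

\paragraph{Optimality.}
The upper bound on $h_k$ in~\cite{ABSZ} has degree $2^{2k-1}$; polynomial bounds
for a broader family of classes appear in~\cite{ABHSZ}. In
Section~\ref{sec:upper}, we show that $h_k(x)=O_k(x^{\lceil k/2\rceil})$, so our
construction has the best possible exponent. The proof of~\eqref{eq:old} does not
depend on this section.

\paragraph{Functions of two equivalence graphs.}
The longest proof in~\cite{ABSZ} establishes a counterpart to~\eqref{eq:old}:
every Boolean combination of two equivalence graphs is
perfect~\cite[Theorem~5.28]{ABSZ}. It excludes odd holes and odd antiholes case by
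case and applies the Strong Perfect Graph Theorem. In Section~\ref{sec:perfect},
we reduce the statement directly to K\H{o}nig's edge coloring theorem.

\section{Preliminaries}

We write $\bN$ for the positive integers and $[n]$ for $\{1,\ldots,n\}$.

\paragraph{Graphs.}
Graphs are finite and simple. The chromatic number and the clique number of $G$
are $\chi(G)$ and $\omega(G)$. A graph is \emph{perfect} if these two numbers
agree on each of its induced subgraphs. Joining the distinct related elements of
an equivalence relation gives an equivalence graph, and every equivalence graph
arises in this way. The following classical results are used only in
Sections~\ref{sec:upper} and~\ref{sec:perfect}.

\begin{theorem}[K\H{o}nig~\cite{Kon16}]\label{th:konig}
The edges of a bipartite multigraph of maximum degree at most $d$ can be
partitioned into at most $d$ matchings.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{Lov72}]\label{th:lovasz}
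A graph is perfect if and only if its complement is perfect.
\end{theorem}

\paragraph{Boolean functions of graphs.}
For a graph $H$, let $H(a,b)$ be $1$ if $a$ and $b$ are adjacent, and $0$
otherwise. Given graphs $H_1,\ldots,H_k$ on a common vertex set and
$f:\{0,1\}^k\to\{0,1\}$, the graph $f(H_1,\ldots,H_k)$ joins distinct vertices
$a,b$ when $f(H_1(a,b),\ldots,H_k(a,b))=1$. In particular, the \emph{XOR}
$H_1\xor\cdots\xor H_k$ joins the pairs that are adjacent in an odd number of
the $H_i$.

Following~\cite{ABSZ}, we write $\cB_k$ for the class of XORs of $k$ equivalence
graphs; $\cB_0$ consists of the edgeless graphs. Edgeless graphs are equivalence
graphs, so $\cB_k\subseteq\cB_{k+1}$. For $k\in\bN$, the class $\cB_k$ is closed
under induced subgraphs and contains all complete graphs, so its \emph{smallest
$\chi$-binding function} is
\[
    h_k(x)=\sup\{\chi(G) : G\in\cB_k,\ \omega(G)=x\}.
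\]

\section{Equivalence graphs and \texorpdfstring{$\chi$}{chi}-boundedness}

\subsection{The lower bound}\label{sec:lower}

In this section, we construct a graph in $\cB_{2s+1}$ with clique number $n$ and
chromatic number $n^{s+1}$. The idea is to place $n^{s+1}$ vertices at each point
of a large grid, and to spread the edges of a complete graph on these vertices
over the directions of the grid. This destroys the large cliques. However, any
coloring must repeat itself, and so at some point of the grid it behaves as if
the complete graph were still there.

Fix integers $n\geq1$ and $s\geq0$, and set $q=n^{s+1}$ and $m=sq^q+1$. A
\emph{word} is a tuple $u=(u_0,u_1,\ldots,u_s)\in[n]^{s+1}$, and a \emph{point} is
a tuple $y=(y_1,\ldots,y_s)\in[m]^s$.

\begin{definition}
The vertices of $G(n,s)$ are the pairs $(u,y)$, where $u$ is a word and $y$ is a
point. Vertices $(u,y)$ and $(v,z)$ are joined by
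\begin{itemize}
    \item an edge of \emph{type $0$}, if $u_0\neq v_0$ and $y=z$;
    \item an edge of \emph{type $i\in[s]$}, if $i$ is the \emph{first} position at
    which $u$ and $v$ differ, and the \emph{only} position at which $y$ and $z$
    differ.
\end{itemize}
There are no other edges.
\end{definition}

\begin{lemma}\label{lem:xor}
The graph $G(n,s)$ belongs to $\cB_{2s+1}$.
\end{lemma}
\begin{proof}
Define equivalence graphs $R$ and $P_i,Q_i$, for $i\in[s]$, by joining distinct
vertices $(u,y)$ and $(v,z)$
\begin{itemize}
    \item in $R$, if $y=z$;
    \item in $P_i$, if $y,z$ agree outside position $i$, and $u,v$ agree at
    positions $0,\ldots,i-1$;
    \item in $Q_i$, if $y,z$ agree outside position $i$, and $u,v$ agree at
    positions $0,\ldots,i$.
\end{itemize}
Then $P_i\xor Q_i$ consists of the edges of type $i$, together with the edges of
$R$ whose words first differ at position $i$. In
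$R\xor\Xor_{i=1}^s(P_i\xor Q_i)$ the latter edges cancel, and the edges of $R$ that
remain are those of type $0$. Hence this XOR is $G(n,s)$.
\end{proof}

\begin{lemma}\label{lem:clique}
The clique number of $G(n,s)$ is $n$.
\end{lemma}
\begin{proof}
Any $n$ vertices with the same point and distinct letters at position $0$ form a
clique. Conversely, let $K$ be a clique with at least two vertices, and let $i$ be
the first position at which its words are not all equal. It suffices to show that
they are pairwise different there.

Suppose that distinct $(u,y),(v,z)\in K$ have $u_i=v_i$. Their edge has some type
$j>i$, so $y_j\neq z_j$. Choose $(w,t)\in K$ with $w_i\neq u_i$. This vertex is
joined to both of them by edges of type $i$, so $y_j=t_j=z_j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:chromatic}
The chromatic number of $G(n,s)$ is $q=n^{s+1}$.
\end{lemma}
\begin{proof}
Coloring each vertex by its word shows that $q$ colors suffice. Let $c$ be any
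proper coloring with colors from $[q]$; we show that it uses all of them.

The \emph{pattern} of a point $y$ is the map $u\mapsto c(u,y)$, so there are at
most $q^q$ patterns. A \emph{line in direction $i$} is a set of $m$ points that
agree outside position $i$. On each of the $sm^{s-1}$ lines, mark the points whose
pattern occurs only once on that line. This marks at most $sm^{s-1}q^q<m^s$
points, so some point $y$ is unmarked.

Let $u,v$ be distinct words, first differing at position $i$. If $i=0$, then
$(u,y)$ and $(v,y)$ are adjacent. If $i\geq1$, then the line through $y$ in
direction $i$ contains a point $z\neq y$ with the same pattern as $y$. Since
$(u,y)$ and $(v,z)$ are adjacent,
\[
    c(u,y)\neq c(v,z)=c(v,y).
\]
Thus the $q$ vertices with point $y$ all receive different colors.
\end{proof}

The three lemmas give the following strengthening of~\eqref{eq:old}.

\begin{theorem}\label{th:lower}
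For all $k,x\in\bN$, we have $h_k(x)\geq x^{\lceil k/2\rceil}$.
\end{theorem}
\begin{proof}
Let $s=\lceil k/2\rceil-1$, so that $2s+1\leq k$. By
Lemmas~\ref{lem:xor}--\ref{lem:chromatic}, the graph $G(x,s)$ belongs to $\cB_k$,
has clique number $x$, and has chromatic number $x^{\lceil k/2\rceil}$.
\end{proof}

\subsection{A matching upper bound}\label{sec:upper}

In this section, we show that Theorem~\ref{th:lower} is tight up to a factor
depending only on $k$. We cover the vertex set by linearly many sets on which two
of the equivalence graphs cancel. The argument combines the covering step of the
Erd\H{o}s--Rado sunflower lemma~\cite{ER60} with a degeneracy ordering.

\begin{lemma}\label{lem:cover}
Let $k\geq2$ and $G\in\cB_k$. Then $V(G)$ can be covered by at most
$k(k-1)^2\omega(G)$ sets, each of which induces a graph in $\cB_{k-2}$.
\end{lemma}
\begin{proof}
Write $G=H_1\xor\cdots\xor H_k$ with equivalence graphs $H_i$, and let
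$d=(k-1)\omega(G)$. Call the vertex sets of the components of $H_i$ its
\emph{blocks}. Blocks with different indices $i$ count as different even if they
are equal as sets, so each vertex lies in exactly $k$ blocks.

We define a digraph $D$ on the blocks. For a block $B$ of $H_i$, choose a maximal
set $K_B\subseteq B$ in which no two vertices are adjacent in any $H_j$ with
$j\neq i$. Draw an arc from $B$ to every other block that meets $K_B$. Two
vertices of $K_B$ are adjacent in $H_i$ alone, so $K_B$ is a clique of $G$, and
$B$ has out-degree at most $d$. Moreover,
\begin{equation}\label{eq:out}
    \text{every vertex of $B$ lies in an out-neighbor of $B$.}
\end{equation}
This holds for vertices in $K_B$ because $k\geq2$, and for the others by the
maximality of $K_B$.

Every non-empty induced subdigraph of $D$ has average in-degree at most $d$. We
can therefore delete the blocks one at a time, always choosing one of current
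in-degree at most $d$. List the blocks in order of deletion, and call an arc
\emph{backward} if it goes from a later block to an earlier one. Each block is
the head of at most $d$ backward arcs and the tail of at most $d$. Each vertex $v$
of $G$ lies in both ends of some backward arc, by~\eqref{eq:out} applied to the
last block containing $v$.

For each ordered pair $(i,j)$ of distinct indices, the backward arcs from blocks
of $H_i$ to blocks of $H_j$ form a bipartite graph of maximum degree at most $d$.
Split it into at most $d$ matchings by Theorem~\ref{th:konig}, and for each such
matching $M$ let
\[
    V_M=\bigcup_{(B,B')\in M}(B\cap B').
\]
This gives at most $k(k-1)d$ sets, and they cover $V(G)$. Since $M$ is a matching,
two vertices of $V_M$ share a block of $H_i$ if and only if they share a block of
$H_j$. Hence $H_i$ and $H_j$ cancel on $V_M$, and $G[V_M]\in\cB_{k-2}$.
\end{proof}

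\begin{theorem}\label{th:tight}
For all $k,x\in\bN$, we have
$x^{\lceil k/2\rceil}\leq h_k(x)\leq (k!)^2\,x^{\lceil k/2\rceil}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:lower}, it remains to show that
$\chi(G)\leq(k!)^2\omega(G)^{\lceil k/2\rceil}$ for all $G\in\cB_k$. This is clear
for $k=0$ and $k=1$. For $k\geq2$, Lemma~\ref{lem:cover} and induction give
\[
    \chi(G)\leq k(k-1)^2\omega(G)\cdot((k-2)!)^2\,\omega(G)^{\lceil k/2\rceil-1}
    \leq(k!)^2\,\omega(G)^{\lceil k/2\rceil}.\qedhere
\]
\end{proof}

\subsection{Functions of two equivalence graphs}\label{sec:perfect}

It is well known that a union of two equivalence graphs is the line graph of a
bipartite multigraph. In this section, we reduce every other function of two
equivalence graphs to this case.

\begin{theorem}[{\cite[Theorem~5.28]{ABSZ}}]\label{th:perfect}
If $H_1,H_2$ are equivalence graphs on the same vertex set and
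$f:\{0,1\}^2\to\{0,1\}$, then $G=f(H_1,H_2)$ is perfect.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:lovasz}, we may assume that $f(0,0)=0$. Induced subgraphs of $G$
have the same form as $G$, so it suffices to prove that $\chi(G)\leq\omega(G)$.

If $f(1,0)=0$, replace $H_1$ by the equivalence graph $H_1\cap H_2$. If $f(0,1)=0$,
do the same for $H_2$. Neither replacement changes $G$. If $f(1,1)=0$, then two
vertices adjacent in both $H_1$ and $H_2$ are non-adjacent in $G$ and have the same
neighbors, so deleting one of them changes neither $\chi(G)$ nor $\omega(G)$. In
this case, delete vertices until no such pair remains. After these steps,
$G=H_1\cup H_2$.

Form a bipartite multigraph with the components of $H_1$ on one side and the
components of $H_2$ on the other, in which each vertex of $G$ is an edge joining
the two components that contain it. Its line graph is $G$, so its maximum degree
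is at most $\omega(G)$. Theorem~\ref{th:konig} now gives $\chi(G)\leq\omega(G)$.
\end{proof}

\section{Conclusions}

We showed that the smallest $\chi$-binding function for XORs of $k$ equivalence
graphs is $\Theta_k(x^{\lceil k/2\rceil})$, with a lower bound that follows from
the pigeonhole principle alone.

Two questions remain. First, Theorem~\ref{th:perfect} shows that the lower bound
is exact for $k\leq2$, but we have not determined the constant factor for larger
$k$. Second, the graphs $G(n,s)$ are very large, whereas those in~\cite{ABSZ} have
order polynomial in their clique number. It would be interesting to know whether,
for odd $k\geq5$, the bound $\Omega_k(x^{\lceil k/2\rceil})$ is also attained by
graphs of polynomial order.

\end{document}
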